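\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=25mm,bottom=20mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{claim}[1]
{\par\addvspace{\medskipamount}\noindent\emph{#1.}\em\ \ignorespaces}
{\normalfont\par\addvspace{\medskipamount}}

\newcommand{\len}{\operatorname{len}}

\begin{document}

\title{A dimension count for periodic braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varepsilon=(\sigma_{n-1}\cdots\sigma_1)\sigma_1$ in the braid group $B_n$,
and let $d$ be a proper divisor of $n-1$.
E.-K.~Lee and S.-J.~Lee described the super summit set of $\varepsilon^d$
in the dual Garside structure, with an explicit conjugating element
for each of its members.

We give a short proof of their theorem.
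The shape of a super summit element is read off from an eigenvector
of its induced permutation, which exists because subspaces of dimensions
$d$ and $n-d+1$ in $\mathbb C^n$ meet nontrivially.
The rest is a computation in a direct product of braid groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be the braid group with Artin generators $\sigma_1,\ldots,\sigma_{n-1}$,
and put $\delta=\sigma_{n-1}\cdots\sigma_1$ and $\varepsilon=\delta\sigma_1$.
A braid with a central power is said to be \emph{periodic}.
Classically, the periodic braids are the conjugates of the powers of $\delta$
and of $\varepsilon$.
To find a conjugating element by Garside theory,
one first moves the given braid into a finite subset of its conjugacy class,
the \emph{super summit set}.
In the dual Garside structure of Birman, Ko and Lee~\cite{BKL98},
this settles the case of $\delta^k$,
whose super summit set has only one element.
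The case of $\varepsilon^k$ reduces to that of $\varepsilon^d$
with $d$ dividing $n-1$~\cite{LL11}.

Birman, Gebhardt and Gonz\'alez-Meneses~\cite{BGG07}
gave a polynomial time algorithm that finds a conjugating element
for periodic braids.
E.-K.~Lee and S.-J.~Lee reached $\varepsilon^d$ from any of its super summit
elements by partial cyclings~\cite{LL07},
and later replaced the algorithm by the following formula~\cite{LL17}.
(The notation is explained in \S\ref{sec:prelim}.)

\medskip\noindent\textbf{Theorem \ref{thm:main}} (Lee and Lee)\textbf{.}\ \
{\itshape
Suppose that $n=rd+1$ with $r\geqslant 2$ and $d\geqslant 1$,
and that $\alpha\in B_n$ is 1-pure and lies in the super summit set
of $\varepsilon^d$ for the dual Garside structure.
For $d=1$ we have $\alpha=\varepsilon$.
For $d\geqslant 2$ we have $\alpha=\delta^d a$, where $a$ is simple and factors as
$a=a_{d+1,1}b_0b_1\cdots b_{r-1}$ with simple elements $b_k$ such that
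\begin{enumerate}
\item $b_k$ is supported on $\{kd+2,\ldots,kd+d+1\}$ for every $k$;
\item $b_0\,\tau^{-d}(b_1)\cdots\tau^{-(r-1)d}(b_{r-1})=[d+1,\ldots,3,2]$.
\end{enumerate}
Moreover, the braid
$$c=\tau^{-d}(b_1\cdots b_{r-1})\,\tau^{-2d}(b_2\cdots b_{r-1})\cdots
\tau^{-(r-1)d}(b_{r-1})$$
is simple and satisfies $c^{-1}\alpha c=\varepsilon^d$.\par}
\medskip

Conjugation by a power of $\delta$ makes any super summit element of
$\varepsilon^d$ 1-pure, so the theorem describes the whole set.
It is used in~\cite{LL17} to show that this set has
$\frac nd\binom{n-1}{d-1}$ elements.

Let us recall the proof in~\cite{LL17},
which is the only one we have found in the literature.
It starts from a factorization of $\delta$ into rotated copies of $a$,
quoted from~\cite{LL11}.
It then applies two criteria from~\cite{BKL98}:
a positive word is simple exactly when all its two-letter subwords are,
and a two-letter word is simple exactly when two associated arcs
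can be drawn disjointly.
Statement (1) comes from excluding four configurations of arcs,
and the rest from $r-1$ successive conjugations.

\medskip

In this paper we prove the theorem without the factorization,
the two criteria, the case analysis or the iteration.
Apart from the basic properties of the band generators,
we quote only the bijection between simple elements and noncrossing partitions,
which is already needed to state the theorem.

The idea is as follows.
Write $\alpha=\delta^da_{d+1,1}a'$, and let $\zeta$ be a primitive $r$-th root of unity.
The $\zeta$-eigenspace of the permutation of $\alpha$ has dimension $d$,
and the vectors that are constant on the blocks of $a'$
form a subspace of codimension $d-1$.
A nonzero vector common to both is an eigenvector for $\delta^da_{d+1,1}$.
This determines it up to a scalar, independently of $\alpha$,
and its level sets are $\{1\}$ and the intervals in (1).
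Once (1) is known, the conjugation by $c$ is a single identity,
and (2) is obtained by taking $r$-th powers.

We remark on the origins of the ingredients.
Lemma~\ref{lem:shape} is contained in~\cite{LL11},
and Claim~1 below is also the first step in~\cite{LL17};
both are reproved here.
The use of eigenvectors to study periodic braids comes from
Springer's theory of regular elements~\cite{Spr74}; see~\cite{BDM02,Bes15}.
If the points are reordered along the long cycle of $\delta^da_{d+1,1}$,
Claim~2 becomes a known property of noncrossing partitions:
when all blocks have size $r$, each block of the Kreweras complement
lies in one residue class modulo $r$.
Arizmendi and Vargas~\cite[\S3 and Appendix]{AV12} prove this by induction
(see also~\cite[Chapter~4]{Arm09}); we do not use their result.
Gathering the braids inside an orbit of tubes into one tube
is due to Gonz\'alez-Meneses and Wiest~\cite[\S5.1]{GW04},
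and recovering the product of these braids from a power
appears in~\cite[\S4.3]{Gon03}.
The contribution of this paper is the dimension count in Claim~2
and the resulting short route to the theorem.

\section{Preliminaries}\label{sec:prelim}

We keep the conventions of~\cite{LL17}.

\subsection{The dual Garside structure}

For $1\leqslant j<i\leqslant n$, the \emph{band generator} $a_{ij}=a_{ji}$ is
$(\sigma_{i-1}\cdots\sigma_{j+1})\sigma_j(\sigma_{i-1}\cdots\sigma_{j+1})^{-1}$.
By~\cite{BKL98}, $a_{ij}$ commutes with $a_{kl}$ when the pairs
$\{i,j\}$ and $\{k,l\}$ are disjoint and do not interlace, and
$$a_{ij}a_{jk}=a_{jk}a_{ik}=a_{ik}a_{ij}\qquad(k<j<i).$$
The automorphism $\tau(x)=\delta^{-1}x\delta$ sends $a_{ij}$ to $a_{i+1,j+1}$,
with indices modulo $n$. In particular $\delta^n$ is central.

The products of band generators are the \emph{positive} braids.
We write $x\preccurlyeq y$ if $x^{-1}y$ is positive,
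and we call $a$ \emph{simple} if $1\preccurlyeq a\preccurlyeq\delta$.
If $x$ and $y$ are positive and $xy$ is simple, then $y$ is simple,
because $\delta=xyz$ implies $\delta=yz\tau(x)$.

The \emph{canonical length} $\len(\alpha)$ is the least value of $s-m$
for which $\delta^m\preccurlyeq\alpha\preccurlyeq\delta^s$.
The \emph{super summit set} $[\alpha]^S$ consists of the conjugates of $\alpha$
of least canonical length.

Let $e:B_n\to\mathbb Z$ be the exponent sum, so that $e(a_{ij})=1$,
$e(\delta)=n-1$ and $e(\varepsilon)=n$.
Let $\alpha\mapsto\pi_\alpha$ be the homomorphism to the symmetric group
that sends $a_{ij}$ to the transposition $(i\ j)$,
with $\pi_{\alpha\beta}=\pi_\alpha\circ\pi_\beta$.
Thus $\pi_\delta(i)\equiv i-1\pmod n$.
We say that $\alpha$ is \emph{1-pure} if $\pi_\alpha(1)=1$.

\subsection{Simple elements}

For $T=\{i_1<\cdots<i_k\}$, put
$$\delta_T=[i_k,\ldots,i_1]=a_{i_ki_{k-1}}\cdots a_{i_3i_2}a_{i_2i_1},$$
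which is the identity if $k=1$.
Its permutation is the cycle $i_k\mapsto\cdots\mapsto i_1\mapsto i_k$.
For $k\geqslant2$, repeated use of the three-term relation gives
\begin{equation}\label{eq:split}
[i_k,\ldots,i_1]=a_{i_ki_1}[i_k,\ldots,i_2].
\end{equation}
A partition of $\{1,\ldots,n\}$ is \emph{noncrossing} if no two
distinct blocks contain interlacing pairs.

\begin{theorem}[{\cite[Theorem 3.4]{BKL98}}]\label{thm:simple}
The simple elements are exactly the products $\delta_{T_1}\cdots\delta_{T_m}$
of commuting factors, where $\{T_1,\ldots,T_m\}$ is a noncrossing partition
of $\{1,\ldots,n\}$.
\end{theorem}

We call the $T_i$ the \emph{blocks} of $a=\delta_{T_1}\cdots\delta_{T_m}$.
They are the orbits of $\pi_a$, and their number is $n-e(a)$.
We say that $a$ is \emph{supported on} a set $S$
if $S$ contains all its blocks other than singletons.

\subsection{Periodic braids}

Since $\varepsilon=\delta a_{21}$, we have
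\begin{equation}\label{eq:power}
\varepsilon^k=\delta^k\,\tau^{k-1}(a_{21})\cdots\tau(a_{21})\,a_{21}
=\delta^k[k+1,\ldots,1]\qquad(1\leqslant k\leqslant n-1).
\end{equation}
In particular $\varepsilon^{n-1}=\delta^n$.
The permutation $\pi_\varepsilon$ fixes $1$
and acts on the other points as the cycle $n\mapsto\cdots\mapsto2\mapsto n$.

\begin{lemma}\label{lem:shape}
If $1\leqslant d<n-1$ and $\alpha\in[\varepsilon^d]^S$,
then $\alpha=\delta^da$ with $a$ simple and $e(a)=d$.
\end{lemma}

\begin{proof}
By~\eqref{eq:power}, $\len(\alpha)\leqslant\len(\varepsilon^d)\leqslant1$.
So $\alpha=\delta^ma$ for some integer $m$ and some simple $a\ne\delta$,
and $0\leqslant e(a)<n-1$.
Now $m(n-1)+e(a)=e(\varepsilon^d)=d(n-1)+d$ forces $m=d$ and $e(a)=d$.
\end{proof}

\section{The super summit set of $\varepsilon^d$}

From now on $n=rd+1$ with $r\geqslant2$ and $d\geqslant1$.

\subsection{The braid $\varepsilon^d$}

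Cut $\{2,\ldots,n\}$ into the intervals
$S_k=\{kd+2,\ldots,kd+d+1\}$, $0\leqslant k\leqslant r-1$.
By~\eqref{eq:split} and~\eqref{eq:power},
$$\varepsilon^d=\rho D,\qquad\mbox{where}\quad
\rho=\delta^da_{d+1,1}\quad\mbox{and}\quad D=[d+1,\ldots,2].$$
Let $G\cong B_d$ be the subgroup generated by the $a_{ij}$ with $i,j\in S_0$.
For $x_0,\ldots,x_{r-1}\in G$, write
$$\langle x_0,\ldots,x_{r-1}\rangle=x_0\,\tau^d(x_1)\cdots\tau^{(r-1)d}(x_{r-1}).$$
This is the braid in which the $x_k$ stand side by side,
with $x_k$ on the strands in $S_k$.
Such braids multiply coordinatewise,
and $x_k$ is recovered by deleting the strands outside $S_k$.

\begin{lemma}\label{lem:rho}
The braid $\rho$ has the following properties.
\begin{enumerate}
\item $\pi_\rho$ fixes $1$, is a single cycle on $\{2,\ldots,n\}$,
and maps $S_k$ onto $S_{k-1}$, with indices modulo $r$.
\item $\langle x_0,\ldots,x_{r-2},1\rangle\,\rho
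=\rho\,\langle1,x_0,\ldots,x_{r-2}\rangle$ for $x_0,\ldots,x_{r-2}\in G$.
\item $(\rho x)^r=\rho^r\langle x,\ldots,x\rangle$ for $x\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\gcd(d,n)=1$, the permutation $\pi_\delta^d$ is an $n$-cycle.
It sends $d+1$ to $1$, so composing it with $(d+1\ \ 1)$ cuts $1$ out of the cycle.
The last assertion holds for $\pi_\varepsilon^d$,
and $\pi_D$ preserves every $S_k$.

(2) Conjugation by $\delta^d$ turns the first bracket into the second.
The second involves only $a_{ij}$ with $i,j>d+1$, so it commutes with $a_{d+1,1}$.

(3) We have $(\rho x)^r=\rho^r(\rho^{1-r}x\rho^{r-1})\cdots(\rho^{-1}x\rho)\,x$,
and $\rho^{-k}x\rho^k=\tau^{kd}(x)$ for $0\leqslant k\leqslant r-1$ by (2).
\end{proof}

\subsection{Super summit elements of $\varepsilon^d$}

\begin{theorem}[Lee and Lee~\cite{LL17}]\label{thm:main}
Let $\alpha\in[\varepsilon^d]^S$ be 1-pure.
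For $d=1$ we have $\alpha=\varepsilon$.
For $d\geqslant 2$ we have $\alpha=\delta^d a$, where $a$ is simple and factors as
$a=a_{d+1,1}b_0b_1\cdots b_{r-1}$ with simple elements $b_k$ such that
\begin{enumerate}
\item $b_k$ is supported on $S_k$ for every $k$;
\item $b_0\,\tau^{-d}(b_1)\cdots\tau^{-(r-1)d}(b_{r-1})=[d+1,\ldots,3,2]$.
\end{enumerate}
Moreover, the braid
$$c=\tau^{-d}(b_1\cdots b_{r-1})\,\tau^{-2d}(b_2\cdots b_{r-1})\cdots
\tau^{-(r-1)d}(b_{r-1})$$
is simple and satisfies $c^{-1}\alpha c=\varepsilon^d$.
\end{theorem}

\begin{proof}
Write $\alpha=\delta^da$ as in Lemma~\ref{lem:shape}.

\begin{claim}{Claim 1}
$a=a_{d+1,1}a'$ with $a'$ simple.
\end{claim}

\begin{proof}[Proof of Claim 1]
From $\pi_\alpha(1)=1$ we get $\pi_a(1)=d+1$.
So $d+1$ is the largest element of the block of $a$ that contains $1$.
Apply~\eqref{eq:split} to this block.
\end{proof}

Thus $\alpha=\rho a'$ and $e(a')=d-1$.
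If $d=1$, then $a'=1$ and $\alpha=\varepsilon$. Assume $d\geqslant2$.

\begin{claim}{Claim 2}
Every block of $a'$ is contained in one of the sets $\{1\},S_0,\ldots,S_{r-1}$.
\end{claim}

\begin{proof}[Proof of Claim 2]
Let $\zeta$ be a primitive $r$-th root of unity.
In the space of functions $f:\{1,\ldots,n\}\to\mathbb C$, consider
$$E=\{f: f\circ\pi_\alpha=\zeta f\}\qquad\mbox{and}\qquad
F=\{f: f\circ\pi_{a'}=f\}.$$
Like $\pi_\varepsilon^d$, the permutation $\pi_\alpha$ has one fixed point
and $d$ cycles of length $r$, so $\dim E=d$.
The space $F$ consists of the functions that are constant on the blocks of $a'$,
so $\dim F=n-d+1$.
Hence there is a nonzero $f\in E\cap F$. It satisfies
$$f\circ\pi_\rho=f\circ\pi_\alpha\circ\pi_{a'}^{-1}=\zeta f.$$
By Lemma~\ref{lem:rho}(1), $f(1)=0$, and every point of $S_k$ is
$\pi_\rho^m(2)$ for some $m\equiv-k\pmod r$.
Therefore $f$ takes the value $\zeta^{-k}f(2)$ throughout $S_k$, and $f(2)\ne0$.
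So the level sets of $f$ are $\{1\},S_0,\ldots,S_{r-1}$,
and each block of $a'$ lies in a level set because $f\in F$.
\end{proof}

Let $b_k$ be the product of the $\delta_T$ over the blocks $T\subseteq S_k$ of $a'$.
Then $b_k$ is simple and $a'=b_0\cdots b_{r-1}$, which proves (1).
Define positive elements of $G$ by
$$c_k=\tau^{-kd}(b_k),\qquad u_k=c_kc_{k+1}\cdots c_{r-1}
\qquad(0\leqslant k\leqslant r-1).$$
The left side of (2) is $u_0$, and $a'=\langle c_0,\ldots,c_{r-1}\rangle$.
The $j$-th factor $\tau^{-jd}(b_j\cdots b_{r-1})$ of $c$ is
$\langle c_j,\ldots,c_{r-1},1,\ldots,1\rangle$.
Multiplying these coordinatewise gives
$$c=\langle u_1,\ldots,u_{r-1},1\rangle.$$

\begin{claim}{Claim 3}
$u_0=D$ and $c^{-1}\alpha c=\varepsilon^d$.
\end{claim}

\begin{proof}[Proof of Claim 3]
By Lemma~\ref{lem:rho}(2),
$$\alpha c=\rho\,\langle u_0,u_1,\ldots,u_{r-1}\rangle
=\rho\,\langle1,u_1,\ldots,u_{r-1}\rangle\,u_0=c\,\rho u_0.$$
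So $\rho u_0=c^{-1}\alpha c$ is conjugate to $\varepsilon^d=\rho D$.
Since $(\rho D)^r=\delta^n$ is central, $(\rho u_0)^r=(\rho D)^r$.
Lemma~\ref{lem:rho}(3) now gives
$\langle u_0,\ldots,u_0\rangle=\langle D,\ldots,D\rangle$, that is, $u_0=D$.
\end{proof}

Finally, $u_0=D$ implies
$$\langle c_0,\ c_0c_1,\ \ldots,\ c_0\cdots c_{r-1}\rangle\,c
=\langle D,\ldots,D\rangle=\delta_{S_0}\cdots\delta_{S_{r-1}}.$$
The right side is simple by Theorem~\ref{thm:simple},
and both factors on the left are positive. Hence $c$ is simple.
\end{proof}

\begin{example}
We trace the proof for $\alpha=\delta^3a_{41}[3,2][10,8]\in B_{13}$,
a braid taken from~\cite{LL17}. Here $d=3$, $r=4$ and
$$\pi_\alpha=(1)(2\ \,13\ \,10\ \,5)(3\ \,12\ \,9\ \,6)(4\ \,11\ \,8\ \,7).$$
A function $f\in E$ is determined by $f(2)$, $f(3)$ and $f(4)$,
and it has $f(10)=-f(2)$ and $f(8)=-f(4)$.
The two conditions $f(3)=f(2)$ and $f(10)=f(8)$ that define $F$
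therefore amount to $f(2)=f(3)=f(4)$.
We have $(c_0,c_1,c_2,c_3)=(a_{32},1,a_{42},1)$, so
$u_0=a_{32}a_{42}=[4,3,2]$ and $c=\langle a_{42},a_{42},1,1\rangle=[4,2][7,5]$.
\end{example}

\begin{thebibliography}{BDM02}

\bibitem[AV12]{AV12}
O.~Arizmendi and C.~Vargas,
\emph{Products of free random variables and $k$-divisible non-crossing partitions},
Electron. Commun. Probab. \textbf{17} (2012); arXiv:1201.5825.

\bibitem[Arm09]{Arm09}
D.~Armstrong,
\emph{Generalized noncrossing partitions and combinatorics of Coxeter groups},
Mem. Amer. Math. Soc. \textbf{202} (2009), no.~949.

\bibitem[Bes15]{Bes15}
D.~Bessis,
\emph{Finite complex reflection arrangements are $K(\pi,1)$},
Ann. of Math. (2) \textbf{181} (2015), 809--904.

\bibitem[BDM02]{BDM02}
D.~Bessis, F.~Digne and J.~Michel,
\emph{Springer theory in braid groups and the Birman--Ko--Lee monoid},
Pacific J. Math. \textbf{205} (2002), 287--309.

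\bibitem[BGG07]{BGG07}
J.~S.~Birman, V.~Gebhardt and J.~Gonz\'alez-Meneses,
\emph{Conjugacy in Garside groups III: Periodic braids},
J. Algebra \textbf{316} (2007), 746--776.

\bibitem[BKL98]{BKL98}
J.~S.~Birman, K.~H.~Ko and S.-J.~Lee,
\emph{A new approach to the word and conjugacy problems in the braid groups},
Adv. Math. \textbf{139} (1998), 322--353.

\bibitem[Gon03]{Gon03}
J.~Gonz\'alez-Meneses,
\emph{The $n$th root of a braid is unique up to conjugacy},
Algebr. Geom. Topol. \textbf{3} (2003), 1103--1118.

\bibitem[GW04]{GW04}
J.~Gonz\'alez-Meneses and B.~Wiest,
\emph{On the structure of the centralizer of a braid},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 729--757.

\bibitem[LL07]{LL07}
E.-K.~Lee and S.-J.~Lee,
\emph{Conjugacy classes of periodic braids}, arXiv:math/0702349.

\bibitem[LL11]{LL11}
E.-K.~Lee and S.-J.~Lee,
\emph{Periodic elements in Garside groups},
J. Pure Appl. Algebra \textbf{215} (2011), 2295--2314.

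\bibitem[LL17]{LL17}
E.-K.~Lee and S.-J.~Lee,
\emph{Noncrossing partitions for periodic braids},
J. Combin. Theory Ser. A \textbf{150} (2017); arXiv:1608.05879.

\bibitem[Spr74]{Spr74}
T.~A.~Springer,
\emph{Regular elements of finite reflection groups},
Invent. Math. \textbf{25} (1974), 159--198.

\end{thebibliography}

\end{document}
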